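\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sn}[1]{\mathrm{S}_{#1}}
\newcommand{\cov}[1]{\mathbf{Cov}(#1)}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A short proof of Gordan's algorithm for binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

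\begin{abstract}
We give a short, self-contained proof that Gordan's algorithm produces a
covariant basis, both for a direct sum of spaces of binary forms and for a
single form. One congruence between transvectants settles the case of a direct
sum, and the inductive step for a single form is a corollary of that case. The
remaining step, usually derived from Stroh's formula or Jordan's lemma, is
reduced to counting the zeros of a polynomial in one variable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The first general finiteness theorem of \emph{classical invariant theory} is
due to Gordan~\cite{Gor1868,Gor1875}: the covariants of binary forms make up a
finitely generated algebra. His method, presented in English by
Grace--Young~\cite{GY}, lists generators explicitly, as \emph{transvectants}
indexed by the irreducible solutions of linear Diophantine systems. Hilbert's
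argument~\cite{Hil} is shorter and far more general, but it does not yield this
list. For that reason Gordan's algorithm is still in use. It has been applied to
the nonic and the decimic~\cite{LO}, to the elasticity tensor~\cite{OKA}, and
recently to rational maps of degree four~\cite{Sha}.

The modern reference is Olive~\cite{Ol}, where the correctness of the algorithm
is established in three parts:
\begin{enumerate}
\item a covariant basis of $V_1\oplus V_2$ is built from bases of $V_1$ and
$V_2$ \cite[Theorem~5.7]{Ol};
\item for a single form $f$ of degree $n$, the same construction leads from one
\emph{Gordan ideal} to the next \cite[Theorem~6.8]{Ol};
\item the covariants $(f,f)_{2k}$ of order at least $n$ are handled without
recursion, so that the process ends \cite[\S6.2 and Appendix~C]{Ol}.
\end{enumerate}
The proofs there are a graphical version of those in~\cite{GY}. They use the
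first fundamental theorem, the expansion of a transvectant into terms, the
comparison of each term with transvectants of convolved forms, a recoupling
lemma for triple transvectants, and Stroh's formula~\cite{Str} with the
estimates on grades that follow from it.

We prove all three parts, and the refinement of~\cite[Theorems~7.6--7.8]{Ol},
with none of these tools. We assume only the complete reducibility and the list
of irreducible representations of $\mathrm{SL}(2,\CC)$, together with Dickson's
lemma for the finiteness of the set of irreducible solutions. The main point is
to let covariants have coefficients in an arbitrary algebra, so that one may
pass to quotients. Part~(1) then comes from the identity
$(t-s)^r(t-s)^{r'}=(t-s)^{r+r'}$. Part~(2) is part~(1) applied to a quotient.
Part~(3) comes from a finite sequence which is polynomial in its index and has
too many zeros. The machine computations of minimal bases in~\cite[\S8]{Ol} are
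applications of the algorithm, and we do not repeat them.

Several ideas are borrowed. Our brackets are a dehomogenized form of the umbral
notation of Kung--Rota~\cite{KR}. The filtration used for part~(1) is Popov's
filtration by highest weights~\cite{Pop}. The study of Gordan's ideals as ideals
of the coordinate ring goes back to Weyman~\cite{Wey}. The zero count in
part~(3) does the job of Jordan's lemma on three linear forms with sum
zero~\cite{Jor,GY}, and the binomial expansion that follows it is adapted
from~\cite[Appendix~C]{Ol}. Other modern accounts of Gordan's method are given
in~\cite{Wey,KW,Pas}. We have not had access to these three texts, so our
detailed comparison is with~\cite{Ol}, and we claim no priority over them for
individual steps.

Section~\ref{sec:frame} contains the two lemmas on which everything rests. Joint
covariants are treated in Section~\ref{sec:joint}, a single form in
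Section~\ref{sec:simple}, and the refinement in Section~\ref{sec:improve}. The
zero count is carried out in Appendix~\ref{app}.

\section{Mathematical framework}\label{sec:frame}

\subsection{Covariants of binary forms}

Put $G=\mathrm{SL}(2,\CC)$ and let $\Sn{a}$ be the space of forms of degree $a$
in $x,y$. A \emph{module} is a rational $G$-module, hence a direct sum of copies
of the irreducible modules $\Sn{a}\simeq\Sn{a}^*$. A \emph{$G$-algebra} is a
commutative $\CC$-algebra with unit on which $G$ acts rationally by
automorphisms.

\begin{defn}
A \emph{covariant of order $a$} with coefficients in a module $M$ is an element
\[
 g=\sum_{i=0}^{a}\binom{a}{i}\,g_i\,x^{a-i}y^i\in (M\otimes\Sn{a})^G,
 \qquad g_i\in M .
\]
The $g_i$ are its \emph{coefficients}, and $g_0$ is the \emph{leading} one. We
set $\cC(M)=\bigoplus_a(M\otimes \Sn{a})^G$.
\end{defn}

If $R$ is a $G$-algebra, then $\cC(R)$ is an algebra. For a direct sum $V$ of
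spaces $\Sn{n}$, the usual covariant algebra is $\cov{V}=\cC(\CC[V])$, and a
\emph{covariant basis} is a finite family of homogeneous generators of it. A
covariant is always given together with its order, even when it vanishes.

Let $P_a$ be the space of polynomials of degree at most $a$ in one variable $s$.
We identify $\Sn{a}^*$ with $P_a$ by $\ell\mapsto\ell((x+sy)^a)$. A covariant
$g$ of order $a$ is then the same thing as an equivariant linear map
\[
 P_a\longrightarrow M,\qquad p\longmapsto\br{p}_g,\qquad \br{s^i}_g=g_i .
\]
Since $P_a$ is irreducible, $g$ has its coefficients in a given submodule as
soon as $g_0$ lies in it. In particular $g=0$ if $g_0=0$.

\begin{lem}\label{lem:span}
A family of covariants in $\cC(M)$ spans $\cC(M)$ if and only if the
coefficients of its members span $M$. Consequently $\cC$ preserves surjections
and sums of submodules, and $\cC(M/N)=\cC(M)/\cC(N)$.
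\end{lem}

\begin{proof}
The family defines a map $\bigoplus_\lambda P_{a_\lambda}\to M$. If this map is
onto, it splits, so every equivariant map $P_a\to M$ lifts. By Schur's lemma the
lift is a linear combination of inclusions of summands. The converse holds
because $M$ is a sum of copies of the $P_a$.
\end{proof}

\subsection{Brackets and transvectants}

For covariants $f,g,h$ with coefficients in a $G$-algebra, extend the bracket
linearly by
\[
 \br{s^it^j}_{f,g}=f_ig_j,\qquad \br{s^it^jz^l}_{f,g,h}=f_ig_jh_l ,
\]
and similarly for more covariants. A bracket is defined on the \emph{admissible}
polynomials, those whose degree in each variable is at most the order of the
corresponding covariant. It is equivariant.

Let $f,g$ have orders $a,b$. After homogenization, $P_a$ is the space of forms
of degree $a$ on $\Sn{1}$, and $t-s\in P_1\otimes P_1$ is the determinant. Hence
the exact sequence
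\[
 0\longrightarrow P_{a-1}\otimes P_{b-1}\xrightarrow{\ \cdot(t-s)\ }
 P_a\otimes P_b\xrightarrow{\ t=s\ }P_{a+b}\longrightarrow0
 \qquad(P_{-1}=0)
\]
is equivariant. Let $\sigma_{a,b}$ be the equivariant section of the last map.
Comparing weights gives $\sigma_{a,b}(1)=1$. For $0\le r\le\min(a,b)$ put
\[
 \iota_r=(t-s)^r\sigma_{a-r,b-r}\colon P_{a+b-2r}\longrightarrow P_a\otimes P_b.
\]
Iterating the sequence shows that the admissible multiples of $(t-s)^r$ form the
direct sum of the images of the $\iota_j$ with $j\geq r$. This is the
Clebsch--Gordan decomposition.

\begin{defn}
For $0\le r\le\min(a,b)$, the \emph{transvectant} $(f,g)_r$ is the covariant of
order $a+b-2r$ given by $\br{q}_{(f,g)_r}=\br{\iota_r(q)}_{f,g}$. For larger $r$
it is zero.
\end{defn}

Its leading coefficient is
\[
 \br{(t-s)^r}_{f,g}=\sum_i(-1)^i\binom{r}{i}f_ig_{r-i}.
\]
So it is the transvectant defined by Cayley's operator, up to a nonzero factor
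depending only on $a,b,r$, which is irrelevant below. We also read off that
$(f,g)_0=fg$ and $(g,f)_r=(-1)^r(f,g)_r$.

\begin{lem}\label{lem:bracket}
Let $N_r$ be the span of the coefficients of all $(f,g)_j$ with $j\ge r$.
\begin{enumerate}
\item $N_r$ is the set of brackets of the admissible multiples of $(t-s)^r$.
\item If $r\le\min(a,b)$ and $(t-s)^rp(s,t)$ is admissible, then
\[
 \br{(t-s)^rp(s,t)}_{f,g}\equiv\br{p(s,s)}_{(f,g)_r}\pmod{N_{r+1}} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The first statement is the decomposition above. The second follows from it,
since $(t-s)^rp-\iota_r(p(s,s))$ is a multiple of $(t-s)^{r+1}$.
\end{proof}

Given a family $\rA$ of covariants, write $\cov{\rA}$ for the smallest algebra
that contains $\rA$ and is closed under transvectants.

\begin{cor}\label{cor:product}
Let $M,N$ be submodules of a $G$-algebra, and let $\rA$ be a family of
covariants with coefficients in that algebra.
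\begin{enumerate}
\item If two families span $\cC(M)$ and $\cC(N)$, then the transvectants of a
member of the first with a member of the second span $\cC(MN)$.
\item $\cov{\rA}=\cC(Q)$, where $Q$ is the subalgebra generated by the
coefficients of $\rA$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), combine Lemma~\ref{lem:span} with the case $r=0$ of
Lemma~\ref{lem:bracket}(1). For (2), clearly $\cov{\rA}\subset\cC(Q)$. If $M$ is
the span of the coefficients of $\rA$, then $\rA$ spans $\cC(M)$. By (1) and
induction $\cC(M^d)\subset\cov{\rA}$ for all $d$, and $Q=\sum_{d\ge0}M^d$.
\end{proof}

\section{Gordan's algorithm for joint covariants}\label{sec:joint}

Let $\rA$ and $\rB$ be finite families of covariants, of orders $a_1,\dots,a_p$
and $b_1,\dots,b_q$. Consider the solutions $\kappa=(\alpha,\beta,u,v,r)$, in
non-negative integers, of
\begin{equation}\label{eq:system}
 \sum_i a_i\alpha_i=u+r,\qquad \sum_j b_j\beta_j=v+r .
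\end{equation}
To $\kappa$ we attach the monomial $U$ in $\rA$ with exponents $\alpha$, the
monomial $V$ in $\rB$ with exponents $\beta$, and
\[
 \tau_\kappa=(U,V)_r,\qquad |\kappa|=\ord U+\ord V .
\]
A nonzero solution is \emph{irreducible} if it is not the sum of two nonzero
solutions. The irreducible solutions are the minimal nonzero ones for the
componentwise order. They are finite in number, since by Dickson's lemma any
subset of $\mathbb{N}^e$ has finitely many minimal elements. We write
$\rC(\rA,\rB)$ for the family of the $\tau_\kappa$ with $\kappa$ irreducible. It
contains $\rA$ and $\rB$.

\begin{thm}\label{thm:joint}
Let $R'$ and $R''$ be $G$-algebras. If $\rA$ generates $\cC(R')$ and $\rB$
generates $\cC(R'')$, then $\rC=\rC(\rA,\rB)$ generates $\cC(R'\otimes R'')$. In
particular, if $\rA$ and $\rB$ are covariant bases of $V_1$ and $V_2$, then
$\rC$ is a covariant basis of $V_1\oplus V_2$.
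\end{thm}

\begin{proof}
Let $T_m\subset R'\otimes R''$ be the submodule spanned by the $g_i\otimes h_j$,
where $g\in\cC(R')$ and $h\in\cC(R'')$ satisfy $\ord g+\ord h\le m$. Then
$T_{-1}=0$, and the union of the $T_m$ is $R'\otimes R''$. By hypothesis we may
take $g$ and $h$ to be monomials in $\rA$ and $\rB$. By
Lemmas~\ref{lem:span} and~\ref{lem:bracket}(1), the space $\cC(T_m)$ is
therefore spanned by the $\tau_\kappa$ with $|\kappa|\le m$.

Take two solutions $\kappa,\kappa'$ with $|\kappa|+|\kappa'|\le m$. By
Lemma~\ref{lem:bracket}(2) with $r=0$, the product $U_iU'_{i'}$ equals
$(UU')_{i+i'}$ plus coefficients of covariants of order less than $\ord UU'$.
The same holds for $V_jV'_{j'}$. Hence, for admissible $p(s,t)$ and $p'(s,t)$,
\[
 \br{p}_{U,V}\,\br{p'}_{U',V'}\equiv\br{pp'}_{UU',VV'}\pmod{T_{m-1}} .
\]
For $p=(t-s)^r$ and $p'=(t-s)^{r'}$, the two sides are the leading coefficients
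of $\tau_\kappa\tau_{\kappa'}$ and $\tau_{\kappa+\kappa'}$, which have the same
order. Thus
\begin{equation}\label{eq:mult}
 \tau_\kappa\,\tau_{\kappa'}\equiv\tau_{\kappa+\kappa'}\pmod{\cC(T_{m-1})} .
\end{equation}
Every solution is a sum of irreducible ones. By~\eqref{eq:mult} and induction on
the number of summands, each $\tau_\kappa$ with $|\kappa|\le m$ lies in
$\CC[\rC]+\cC(T_{m-1})$. So $\cC(T_m)\subset\CC[\rC]+\cC(T_{m-1})$, and the
theorem follows by induction on $m$.
\end{proof}

\section{Gordan's algorithm for simple covariants}\label{sec:simple}

Let $R=\CC[\Sn{n}]=\bigoplus_d R_d$, graded by the degree. Let $f\in\cC(R)$ be
the generic form of order $n$, whose coefficients are the coordinates on
$\Sn{n}$. Put $H_j=(f,f)_j$, which vanishes if $j$ is odd or $j>n$. In this
section, families consist of covariants that are homogeneous in degree and
order.

\subsection{Relatively complete families and Gordan's ideals}

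\begin{defn}
Let $\ia_r\subset R$ be the ideal generated by the coefficients of the $H_j$
with $j\ge r$. The \emph{Gordan ideal} is $I_r=\cC(\ia_r)$. A family $\rA$ is
\emph{relatively complete} modulo a homogeneous ideal $J$ of $\cov{\Sn{n}}$ if
$\cov{\rA}\subset\CC[\rA]+J$.
\end{defn}

\begin{rem}
By Corollary~\ref{cor:product}(1), $I_r$ is spanned by the $(h,H_j)_i$ with
$j\geq r$. So it is the ideal defined in~\cite{LO}. It is also the ideal
of~\cite{Ol}, generated by the molecular covariants with an edge of weight at
least $r$. Indeed, the leading coefficient of such a covariant is the bracket of
a multiple of $(t-s)^r$, and so lies in $\ia_r$. Conversely, we may take $h$ to
be an iterated transvectant of $f$, and the Leibniz rule expands $(h,H_j)_i$
into molecular covariants that retain the edge of weight $j$.
\end{rem}

Fix $k\ge0$, let $\ib\supset\ia_{2k+2}$ be a homogeneous $G$-stable ideal of
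$R$, and put $J=\cC(\ib)$. The two cases considered in~\cite{Ol} are
$\ib=\ia_{2k+2}$ and $\ib=\ia_{2k+2}+\Delta R$, where $\Delta$ is a homogeneous
invariant. By Lemma~\ref{lem:span} they give $J=I_{2k+2}$ and
$J=I_{2k+2}+\Delta\,\cov{\Sn{n}}$.

\begin{thm}\label{thm:step}
Let $\rA$ be a finite family containing $f$ and relatively complete modulo
$I_{2k}$. Let $\rB$ be a finite family containing $H_{2k}$ and relatively
complete modulo $J$. Then $\rC=\rC(\rA,\rB)$ satisfies
\begin{equation}\label{eq:step}
 \cov{\Sn{n}}=\CC[\rC]+J .
\end{equation}
In particular $\rC$ is relatively complete modulo $J$, and
$\cov{\rC}=\cov{\rA\cup\rB}=\cov{\Sn{n}}$.
\end{thm}

\begin{proof}
Let $Q\subset R/\ib$ be the subalgebra generated by the coefficients of $\rB$.
By Corollary~\ref{cor:product}(2) and Lemma~\ref{lem:span}, the hypotheses say
that the images of $\rA$ and $\rB$ generate $\cC(R/\ia_{2k})$ and $\cC(Q)$.
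Theorem~\ref{thm:joint}, applied to $(R/\ia_{2k})\otimes Q$, gives
\[
 \cC(R\otimes Q)=\CC[\widetilde\rC]+\cC(\ia_{2k}\otimes Q),
\]
where $\widetilde\rC$ consists of the $(U\otimes1,1\otimes V)_r$ attached to
irreducible solutions. These are homogeneous for the grading of the factor $R$,
so
\[
 \cC(R_d\otimes Q)\subset\CC[\widetilde\rC]
 +\cC\bigl((\ia_{2k}\cap R_d)\otimes Q\bigr).
\]
Now apply the multiplication map $R\otimes Q\to R/\ib$. It sends
$\widetilde\rC$ to the image of $\rC$. Modulo $\ib$, the ideal $\ia_{2k}$ is
generated by the coefficients of $H_{2k}$, which have degree $2$ and lie in $Q$.
So $(\ia_{2k}\cap R_d)\otimes Q$ is sent into $R_{d-2}Q$. In $\cC(R/\ib)$ we
obtain
\[
 \cC(R_dQ)\subset\CC[\rC]+\cC(R_{d-2}Q).
\]
Since $R_d=0$ for $d<0$ and $\sum_dR_dQ=R/\ib$, induction on $d$
proves~\eqref{eq:step}. The last equalities follow from
Corollary~\ref{cor:product}(2), because $f\in\rA\subset\rC$.
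\end{proof}

\subsection{The algorithm}

Start from $\rA_0=\{f\}$. For $k=1,\dots,\lfloor n/2\rfloor$, let $p=2n-4k$ be
the order of $H_{2k}$, and choose a family $\rB_{k-1}$ as follows.
\begin{itemize}
\item If $p>n$, take $\rB_{k-1}=\{H_{2k}\}$.
\item If $p=n$, take $\rB_{k-1}=\{H_{2k},\Delta\}$, where
$\Delta=(H_{2k},f)_n$.
\item If $p<n$, take a covariant basis of $\Sn{p}$ containing the generic form,
and substitute $H_{2k}$ for that form.
\end{itemize}
Then set $\rA_k=\rC(\rA_{k-1},\rB_{k-1})$.

\begin{thm}\label{thm:algo}
Each $\rA_k$ is finite, contains $f$, and is relatively complete modulo
$I_{2k+2}$. The last family $\rA_{\lfloor n/2\rfloor}$ is a covariant basis of
$\Sn{n}$.
\end{thm}

\begin{proof}
For $k=0$, apply Lemma~\ref{lem:powers} to the image of $f$ in $R/\ia_2$. Let
$k\geq1$, and assume the first statement for $k-1$.

If $p<n$, the substitution is an equivariant homomorphism from $\CC[\Sn{p}]$
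onto the algebra generated by the coefficients of $\rB_{k-1}$. Hence
$\cov{\rB_{k-1}}=\CC[\rB_{k-1}]$, and Theorem~\ref{thm:step} applies with
$\ib=\ia_{2k+2}$.

If $p>n$, take $\ib=\ia_{2k+2}$. If $p=n$, take $\ib=\ia_{2k+2}+\Delta R$. In
both cases Proposition~\ref{prop:vanish} shows that the $(H_{2k},H_{2k})_r$ with
$r>0$ vanish over $R/\ib$. By Lemma~\ref{lem:powers}, $\rB_{k-1}$ is relatively
complete modulo $\cC(\ib)$, and Theorem~\ref{thm:step} applies again. This
settles the case $p>n$. For $p=n$ it gives
\[
 \cov{\Sn{n}}=\CC[\rA_k]+I_{2k+2}+\Delta\,\cov{\Sn{n}} .
\]
As $\Delta$ belongs to $\rA_k$ and has degree $3$, induction on the degree
removes the last summand.

Finally, $I_{2k+2}=0$ for $k=\lfloor n/2\rfloor$.
\end{proof}

The algorithm for $\Sn{n}$ only calls for bases of the $\Sn{p}$ with $p<n$.
Induction on $n$ and Theorem~\ref{thm:joint} therefore give a covariant basis of
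every finite direct sum of spaces of binary forms.

\section{Improvement of Gordan's algorithm}\label{sec:improve}

Known relations among covariants allow one to discard part of $\rC$. Let
$\mathcal U$ and $\mathcal V$ be sets of formal monomials in $\rA$ and $\rB$,
each containing all divisors of its members. Assume that they span $\CC[\rA]$
and $\CC[\rB]$.

\begin{thm}\label{thm:improve}
Theorem~\ref{thm:joint} and equality~\eqref{eq:step} remain true if $\rC$ is
replaced by its subfamily of transvectants $(U,V)_r$ with $U\in\mathcal U$ and
$V\in\mathcal V$.
\end{thm}

\begin{proof}
In the proof of Theorem~\ref{thm:joint}, the space $\cC(T_m)$ is already spanned
by the $\tau_\kappa$ with $|\kappa|\le m$, $U\in\mathcal U$ and
$V\in\mathcal V$. The summands of such a $\kappa$ involve only divisors of $U$
and $V$, so the induction stays within these solutions. The proof
of~\eqref{eq:step} uses the choice of $\rC$ only through
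Theorem~\ref{thm:joint}.
\end{proof}

For instance, suppose that some monomials are known to be linear combinations of
lexicographically smaller ones. The monomials divisible by none of them are
closed under taking divisors, and they span because the lexicographic order is a
well-order. This covers~\cite[Theorems~7.6--7.8]{Ol}.

\appendix

\section{Relatively complete families of a single binary form}\label{app}

Here covariants have coefficients in an arbitrary $G$-algebra. Only
Section~\ref{sec:frame} is used.

\begin{lem}\label{lem:powers}
If $(g,g)_r=0$ for all $r>0$, then $\cov{\{g\}}=\CC[g]$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:bracket}(1), $g_ig_{j+1}=g_{i+1}g_j$ for $0\le i,j<\ord g$. So
a product $g_{i_1}\cdots g_{i_d}$ depends only on $d$ and $e=i_1+\dots+i_d$. The
coefficient $(g^d)_e$ is a weighted average of these products, and hence equals
each of them. Thus the coefficients of the powers of $g$ span the algebra
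generated by the $g_i$. Apply Lemma~\ref{lem:span}.
\end{proof}

\begin{prop}\label{prop:vanish}
Let $f$ be a covariant of order $n$, let $m=2k$ with $0<2m\le n$, and put
$H=(f,f)_m$. Assume that $(f,f)_j=0$ for all $j>m$. If $n=2m$, assume also that
$(H,f)_n=0$. Then
\begin{enumerate}
\item $(H,f)_r=0$ for all $r>k$;
\item $(H,H)_r=0$ for all $r>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Note that $\ord H=2(n-m)\geq n$. Let $g$ be any covariant, and let
$r=b+c\le\ord g$ with $0\le b,c\le n-m$. Lemma~\ref{lem:bracket}(2), applied to
the coefficient of each power of $z$, shows that the leading coefficient of
$(H,g)_r$ is\footnote{For $g=f$ and $r=n=2m$, this identifies our $\Delta$, up
to a nonzero factor, with the invariant drawn as a triangle in~\cite{Ol}.}
\begin{equation}\label{eq:lead}
 \br{(z-s)^r}_{H,g}=\br{(t-s)^m(z-s)^b(z-t)^c}_{f,f,g}.
\end{equation}

(1) Let $k<r\le n$. Take $b=\min(r,n-m)$ and $c=r-b$. Then $c\le m$. Also
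$c\le b$, since $c>0$ forces $b=n-m\ge m$. Define
\[
 \mu_j=\br{(t-s)^j(z-s)^{m+b-j}(z-t)^c}_{f,f,f},\qquad c\le j\le m+b-c .
\]
These polynomials have degree at most $m+b\le n$ in each variable, so they are
admissible. By~\eqref{eq:lead}, we must show that $\mu_m=0$.

By Lemma~\ref{lem:bracket}(1), the bracket kills the admissible multiples of
$(t-s)^{m+1}$, of $(z-s)^{m+1}$ and of $(z-t)^{m+1}$. The first two give
\[
 \mu_j=0\quad\text{if } j>m \text{ or } j<b .
\]
If $b>m$, we are done. Otherwise these two ranges are disjoint, and they provide
$2(b-c)$ zeros.

Since $(z-s)-(t-s)=z-t$, each finite difference in $j$ brings in one more factor
$z-t$. So the differences of order $m-c+1$ vanish, and $\mu_j$ is given by a
polynomial in $j$ of degree at most $m-c$. It is therefore enough to check that
\[
 2(b-c)>m-c .
\]
If $c=0$, this reads $2r>2k$. If $c>0$, then $b=n-m\le m$, so $b=m$ and $n=2m$.
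The inequality then holds unless $c=m$. In that last case $r=n$, and $(H,f)_n=0$
by assumption.

(2) Let $0<r\le2(n-m)$. Write $r=b+c$ with $0\le b,c\le n-m$, and take $g=H$
in~\eqref{eq:lead}. By part~(1) and Lemma~\ref{lem:bracket}(1), the bracket
$\br{\,\cdot\,}_{f,f,H}$ kills the admissible multiples of $(z-s)^{k+1}$ and of
$(z-t)^{k+1}$.

If $r>m$, then $b>k$ or $c>k$, so \eqref{eq:lead} vanishes. If $r\le m$, expand
$(t-s)^m=((z-s)-(z-t))^m$. This writes \eqref{eq:lead} as a linear combination
of brackets of $(z-s)^i(z-t)^j$ with $i+j=m+r$. These polynomials are admissible
because $m+r\le n\le\ord H$, and their brackets vanish because $m+r>2k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Gor1868}
P.~Gordan, \emph{Beweis, dass jede Covariante und Invariante einer bin\"aren
Form eine ganze Function mit numerischen Coefficienten einer endlichen Anzahl
solcher Formen ist}, J. Reine Angew. Math. \textbf{69} (1868), 323--354.

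\bibitem{Gor1875}
P.~Gordan, \emph{\"Uber das Formensystem bin\"arer Formen}, Teubner, Leipzig,
1875.

\bibitem{GY}
J.~H. Grace and A.~Young, \emph{The algebra of invariants}, Cambridge University
Press, 1903.

\bibitem{Hil}
D.~Hilbert, \emph{\"Uber die Theorie der algebraischen Formen}, Math. Ann.
\textbf{36} (1890), 473--534.

\bibitem{Jor}
C.~Jordan, \emph{M\'emoire sur les covariants des formes binaires}, J. Math.
Pures Appl. (3) \textbf{2} (1876), 177--232.

\bibitem{KW}
H.~Kraft and J.~Weyman, \emph{Degree bounds for invariants and covariants of
binary forms}, preprint, 1999.

\bibitem{KR}
J.~P.~S. Kung and G.-C. Rota, \emph{The invariant theory of binary forms}, Bull.
Amer. Math. Soc. \textbf{10} (1984), 27--85.

\bibitem{LO}
R.~Lercier and M.~Olive, \emph{Covariant algebra of the binary nonic and the
binary decimic}, arXiv:1509.08749.

\bibitem{Ol}
M.~Olive, \emph{About Gordan's algorithm for binary forms}, Found. Comput. Math.
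\textbf{17} (2017), 1407--1466. Numbering follows arXiv:1403.2283.

\bibitem{OKA}
M.~Olive, B.~Kolev and N.~Auffray, \emph{A minimal integrity basis for the
elasticity tensor}, arXiv:1605.09561.

\bibitem{Pas}
D.~V. Pasechnik, preprint on Gordan's method, 1996, as cited in~\cite{Ol}.

\bibitem{Pop}
V.~L. Popov, \emph{Contraction of the actions of reductive algebraic groups},
Math. USSR-Sb. \textbf{58} (1987), 311--335.

\bibitem{Sha}
T.~Shaska, \emph{The invariant ring of degree-four rational maps on the
projective line}, arXiv:2608.23321.

\bibitem{Str}
E.~Stroh, \emph{\"Uber eine fundamentale Eigenschaft des
\"Uberschiebungsprocesses und deren Verwerthung in der Theorie der bin\"aren
Formen}, Math. Ann. \textbf{33} (1888), 61--107.

\bibitem{Wey}
J.~Weyman, \emph{Gordan ideals in the theory of binary forms}, J. Algebra
\textbf{161} (1993), 370--391.

\end{thebibliography}

\end{document}
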